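\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{booktabs}
\usepackage{geometry}
\usepackage{enumitem}
\setlist{itemsep=0pt, topsep=2pt}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\ceiling}[1]{\left\lceil#1\right\rceil}
\newcommand{\tc}{\mathrm{tc}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\title{Tight and nearly tight monochromatic covers\\ of complete hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

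\begin{document}

\maketitle

\begin{abstract}
Gy\'arf\'as proved that every $k$-coloring of a complete $k$-uniform hypergraph has a spanning monochromatic component, and Kir\'aly proved that for $k\geq 3$ and $r$ colors, $\ceiling{r/k}$ monochromatic components cover the vertex set. In these theorems, consecutive edges of a walk only have to share one vertex. DeBiasio, Kamel, McCourt, and Sheats asked what happens when they must share $\ell$ vertices, and conjectured that Gy\'arf\'as' theorem holds with $\ell=k-1$.

We show that the correct overlap is $\ell=k-k^{1/2+o(1)}$. Using Brouwer's theorem and concentration of measure, we prove that Kir\'aly's exact bound holds whenever $\ell\leq k-\sqrt{2k\ln (3r)}$. On the other hand, for some $\gamma>0$ and all large $k$, Gy\'arf\'as' theorem fails when $\ell\geq k-\gamma\sqrt{k}$. The conjecture itself is false for all $k\geq 6$: the least number of colors for which no color is tightly connected is $(1/2+o(1))k$, and $O(\log^5k)$ colors suffice to avoid a spanning tight component. Finally, for each fixed $k$ we show that the number of tightly connected subgraphs needed in a cover is $(1-o(1))r$ in the worst case.
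\end{abstract}

\section{Introduction}

We write $K_n^k$ for the complete $k$-uniform hypergraph on $n\geq k$ vertices, and an \emph{$r$-coloring} of $K_n^k$ is a map from its edge set to $[r]$. The intersecting case of Ryser's conjecture asserts that in every $r$-coloring of $K_n^2$, the vertex set is covered by $r-1$ monochromatic components. This has recently been disproved \cite{OAI}. For $k\geq 3$ the corresponding question has an exact answer.

\begin{theorem}[Kir\'aly \cite{K}]\label{thm:kiraly}
Let $k\geq 3$. In every $r$-coloring of $K_n^k$, the vertex set is covered by at most $\ceiling{r/k}$ monochromatic components. This is best possible when $n$ is large.
\end{theorem}

The case $r=k$, in which there is a spanning monochromatic component, goes back to Gy\'arf\'as \cite{Gy}. Both proofs rely on the fact that two large edges count as connected as soon as they have one vertex in common. This led DeBiasio, Kamel, McCourt, and Sheats \cite{DKMS} to ask how much of Theorem \ref{thm:kiraly} survives when edges have to overlap substantially.

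\subsection{Stronger notions of connectivity}

Let $1\leq c,\ell\leq k-1$ and fix a coloring of $K_n^k$. An \emph{$\ell$-walk} is a sequence of edges in which consecutive edges share at least $\ell$ vertices. An \emph{$\ell$-component of color $i$} is a maximal set of edges of color $i$, any two of which are joined by an $\ell$-walk of color $i$. It \emph{covers} a set $S$ if one of its edges contains $S$, and it is \emph{spanning} if it covers every vertex. When $\ell=k-1$ we use the word \emph{tight}.

The definitions in \cite{DKMS} are made in terms of vertices. Two $c$-sets are \emph{$\ell$-connected in color $i$} if some $\ell$-component of color $i$ covers both. A \emph{$(c,\ell)$-component} is a maximal family of $c$-sets which are pairwise $\ell$-connected in one color. We say that \emph{color $i$ is $\ell$-connected} if every two vertices are $\ell$-connected in color $i$. Let $\tc_r^{c,\ell}(K_n^k)$ be the least $t$ such that in every $r$-coloring of $K_n^k$, all of the $c$-sets lie in the union of $t$ monochromatic $(c,\ell)$-components.

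Note that the $c$-sets covered by an $\ell$-component all lie in one $(c,\ell)$-component. In particular, a color which has a spanning $\ell$-component is $\ell$-connected. The converse can fail, since different pairs of vertices may use different $\ell$-components.

The following is one of the main conjectures of \cite{DKMS} on hypergraphs, and it was proved there for $k=3$. Unlike many of the conjectures in that paper, it is not a strengthening of Ryser's conjecture, so it is not affected by \cite{OAI}.

\begin{conjecture}[DeBiasio, Kamel, McCourt, Sheats \cite{DKMS}]\label{con:tight}
For all $k\geq 3$, every $k$-coloring of $K_n^k$ has a tightly connected color.
\end{conjecture}

\begin{problem}[DeBiasio, Kamel, McCourt, Sheats \cite{DKMS}]\label{prob:general}
Determine $\tc_r^{c,\ell}(K_n^k)$. In particular, how many monochromatic tightly connected subgraphs are needed to cover the vertex set?
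\end{problem}

\subsection{Known results}

The following generalization of Theorem \ref{thm:kiraly} is proved in \cite[Section 7]{DKMS}.

\begin{theorem}[DeBiasio, Kamel, McCourt, Sheats \cite{DKMS}]\label{thm:DKMS}
Let $k\geq 3$, $r\geq 2$, and let $n$ be sufficiently large. For all $c,\ell\leq k-1$ we have $\tc_r^{c,\ell}(K_n^k)\geq \ceiling{r/\floor{k/c}}$, and equality holds when $\ell\leq c\leq k/3$.
\end{theorem}

For $c<\ell$, the only general upper bound in \cite{DKMS} comes from fixing some vertices and passing to their link. For $\ell\leq k-2$ this gives $\tc_r^{1,\ell}(K_n^k)\leq \ceiling{r/(k-\ell+1)}$. With $k$ colors, this does not produce an $\ell$-connected color even for $\ell=2$, and we are not aware of any result which does so for general $k$.

Lichev and Luo \cite{LL} studied the order of the largest monochromatic $\ell$-component, and found its order of magnitude in $n$ and $r$ when $k$ and $\ell$ are fixed. Spanning tight components have also been studied under minimum codegree conditions (see \cite{DHLNZ}).

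\subsection{Notation}

We write $[r]=\{1,\dots,r\}$, $\binom{V}{c}$ for the family of $c$-subsets of $V$, and $X\triangle Y$ for the symmetric difference of $X$ and $Y$. Two edges of $K_n^k$ are \emph{neighbors} if they share exactly $k-1$ vertices. An $\ell$-component \emph{misses} a vertex if it does not cover it.

\section{Overview of the paper}\label{sec:overview}

We now state our results. The covers we find consist of $\ell$-components, which is the stronger requirement. With the exception of Theorem \ref{thm:few}(ii), our colorings work against the weaker, pairwise, requirement.

\subsection{Covers with nearly tight components}

Our main result says that the lower bound in Theorem \ref{thm:DKMS} remains exact when consecutive edges are required to share almost all of their vertices. It is proved in Section \ref{sec:upper}.

\begin{theorem}\label{thm:main}
Let $r\geq 2$, $k\geq 3$, and $1\leq c,\ell\leq k-1$, and suppose that
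\[
\ell\leq k-\sqrt{2ck\ln(3r)}.
\]
In every $r$-coloring of $K_n^k$ there are at most $\ceiling{r/\floor{k/c}}$ monochromatic $\ell$-components which together cover every $c$-set. Thus $\tc_r^{c,\ell}(K_n^k)=\ceiling{r/\floor{k/c}}$ for all sufficiently large $n$.
\end{theorem}

So whenever $c\ln r=o(k)$, Problem \ref{prob:general} is solved exactly for all but $o(k)$ values of $\ell$. In Section \ref{sec:lower} we show that the square root is necessary.

\begin{theorem}\label{thm:sqrt}
There exists $\gamma>0$ such that for all sufficiently large $k$ and all $n\geq 2k$, there is a coloring of $K_n^k$ with at most $(1-\gamma)k$ colors in which no color is $\ell$-connected for any $\ell\geq k-\gamma\sqrt{k}$.
\end{theorem}

Let $t(k)$ be the least $t$ such that for all $n$, every $k$-coloring of $K_n^k$ has a $(k-t)$-connected color. Gy\'arf\'as' theorem says that $t(k)\leq k-1$, and Conjecture \ref{con:tight} says that $t(k)=1$. Theorems \ref{thm:main} and \ref{thm:sqrt} determine $t(k)$ up to a factor of $O(\sqrt{\log k})$.

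\begin{corollary}\label{cor:t}
For all sufficiently large $k$, we have $\gamma\sqrt{k}<t(k)\leq \ceiling{\sqrt{2k\ln(3k)}\,}$. The same bounds hold if we ask for a spanning monochromatic $(k-t)$-component.
\end{corollary}

The constant $\gamma$ is very small, so in Section \ref{sec:lower} we also give an explicit example which disproves Conjecture \ref{con:tight} for every $k\geq 6$.

\subsection{Tight connectivity with few colors}

We can also keep the overlap at $k-1$ and ask for the correct number of colors. Let $p(k)$ be the least $r$ such that for some $n$ there is an $r$-coloring of $K_n^k$ with no tightly connected color. Let $s(k)$ be the least $r$ such that for some $n$ there is an $r$-coloring of $K_n^k$ with no spanning monochromatic tight component. Then $s(k)\leq p(k)\leq k+1$, and Conjecture \ref{con:tight} says that $p(k)=k+1$. In Section \ref{sec:few} we show that the two parameters are far apart.

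\begin{theorem}\label{thm:few}~
\begin{enumerate}
\item $p(k)=(1/2+o(1))k$.
\item $s(k)=O(\log^5k)$. More generally, for fixed $t\geq 1$, large $k$, and $n\geq k^3$, there is a coloring of $K_n^k$ with $O(\log^{4t+1}k)$ colors and no spanning monochromatic $(k-t)$-component.
\end{enumerate}
\end{theorem}

\subsection{Tight covers with many colors}

The tight components which cover a fixed $(k-1)$-set cover every vertex, and there is at most one of each color. So $\tc_r^{1,k-1}(K_n^k)\leq r$. In Section \ref{sec:many} we show that, in contrast to Theorem \ref{thm:main}, this trivial bound is asymptotically correct in every uniformity. This answers the second part of Problem \ref{prob:general} for fixed $k$ and large $r$.

\begin{theorem}\label{thm:many}
For all $k\geq 2$ and $\eps>0$ there exist $B$ and $r_0$ such that if $r\geq r_0$ and $n\geq Br$, then $\tc_r^{1,k-1}(K_n^k)\geq (1-\eps)r$.
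\end{theorem}

Table \ref{tab:recap} compares our results with the earlier bounds.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Parameter ($n$ large) & From \cite{Gy}, \cite{K}, \cite{DKMS} & This paper\\
\midrule
$\tc_r^{1,\ell}(K_n^k)=\ceiling{r/k}$ for & $\ell=1$ & $\ell\leq k-\sqrt{2k\ln(3r)}$\\
$t(k)$ & between $1$ and $k-1$ & $k^{1/2+o(1)}$\\
$p(k)$ & at most $k+1$ & $(1/2+o(1))k$\\
$s(k)$ & at most $k+1$ & $O(\log^5k)$\\
$\tc_r^{1,k-1}(K_n^k)$, $k$ fixed & between $r/k$ and $r$ & $(1-o(1))r$\\
\bottomrule
\end{tabular}
\caption{Summary of the results.}\label{tab:recap}
\end{table}

\section{Completing a set to an edge}\label{sec:complete}

We will need to turn a set of at most $k$ vertices into an edge, in such a way that similar sets give similar edges. Fix a linear order on a vertex set $V$ with $|V|\geq k$. For $T\subseteq V$ with $|T|\leq j\leq k$, let $\cl_j(T)$ consist of $T$ and the first $j-|T|$ elements of $V\setminus T$.

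\begin{observation}\label{obs:complete}
If $T_0\subseteq T$, $|T_0|\leq k-a$, and $|T\setminus T_0|\leq a$, then $\cl_{k-a}(T_0)\subseteq \cl_k(T)$.
\end{observation}

\begin{proof}
Let $x\in \cl_{k-a}(T_0)\setminus T$. Then $x$ is among the first $k-a-|T_0|$ elements of $V\setminus T_0$, and hence among the first $k-a-|T_0|$ elements of $V\setminus T$. Since $k-a-|T_0|\leq k-|T|$, we have $x\in \cl_k(T)$.
\end{proof}

One consequence is that a coloring can be transferred to a larger vertex set. Given a coloring of $K_m^k$ on $[m]$ and a surjection $\pi:[n]\to[m]$, its \emph{blow-up} is the coloring of $K_n^k$ in which $e$ receives the color of $\cl_k(\pi(e))$.

\begin{observation}\label{obs:blowup}
If $u$ and $v$ are tightly connected in color $i$ in the blow-up, then $\pi(u)$ and $\pi(v)$ are tightly connected in color $i$ in the original coloring.
\end{observation}

\begin{proof}
If $e$ and $e'$ are neighbors, then by Observation \ref{obs:complete} with $a=1$, both $\cl_k(\pi(e))$ and $\cl_k(\pi(e'))$ contain $\cl_{k-1}(\pi(e\cap e'))$. So a monochromatic tight walk is mapped to a tight walk of the same color.
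\end{proof}

\section{Covering with nearly tight components}\label{sec:upper}

The idea behind Theorem \ref{thm:main} is as follows. Under a product measure, two likely sets of edges are close to each other, so each color has at most one likely $\ell$-component. If there is no small cover, then we can build a new random edge which avoids all of the likely components. A fixed point of this operation gives a contradiction. The combination of a fixed point with concentration of measure is adapted from game theory, where it is used to find approximate pure equilibria in large games (see Kalai \cite{Kal} and Azrieli and Shmaya \cite{AS}).

We use the following standard consequence of the bounded differences inequality.

\begin{lemma}\label{lem:conc}
Let $\mu$ be a product probability measure on a finite set $\Omega_1\times\dots\times\Omega_m$ and let $\delta>0$. If $\mu(A)\geq\delta$ and $\mu(A')\geq \delta$, then there exist $x\in A$ and $x'\in A'$ which differ in at most $\sqrt{2m\ln(1/\delta)}$ coordinates.
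\end{lemma}

\begin{proof}
Let $f(x)$ be the Hamming distance from $x$ to $A$. Changing one coordinate changes $f$ by at most 1. So by McDiarmid's inequality \cite{McD}, for all $a\geq 0$ each of the events $f\leq \mathbb{E}f-a$ and $f\geq \mathbb{E}f+a$ has probability at most $e^{-2a^2/m}$. Set $a_0=\sqrt{(m/2)\ln(1/\delta)}$. Since $f=0$ on $A$, we have $\mathbb{E}f\leq a_0$. Likewise $\min_{A'}f\leq \mathbb{E}f+a_0\leq 2a_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The last sentence of the theorem follows from the first together with Theorem \ref{thm:DKMS}. To prove the first, set $m=\floor{k/c}$, $s=\ceiling{r/m}$, and $\delta=1/(3r)$, and let $V$ be the vertex set. Throughout the proof, ``component'' means monochromatic $\ell$-component.

Suppose for contradiction that for every family $\cC$ of at most $s$ components, there is a $c$-set $U(\cC)$ which is not covered by any member of $\cC$. Partition $[r]$ into sets $I_1,\dots,I_m$, each of size at most $s$ and possibly empty.

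Given $S=(S_1,\dots,S_m)\in\binom{V}{c}^m$, define the edge
\[
E(S)=\cl_k(S_1\cup\dots\cup S_m).
\]
If $S$ and $S'$ differ in $D$ coordinates, then
\begin{equation}\label{eq:lip}
|E(S)\cap E(S')|\geq k-cD.
\end{equation}
Indeed, apply Observation \ref{obs:complete} with $a=cD$, where $T_0$ is the union of the $m-D$ common coordinates.

Let $P$ be the set of tuples $\mu=(\mu_1,\dots,\mu_m)$ of probability distributions on $\binom{V}{c}$. This is a compact convex subset of a Euclidean space. For $\mu\in P$ and a component $C$, let $w_\mu(C)$ be the probability that $E(S)\in C$ when $S_1,\dots,S_m$ are chosen independently according to $\mu_1,\dots,\mu_m$. We call this the \emph{weight} of $C$. It is a continuous function of $\mu$, and the weights of all of the components sum to 1.

\begin{claim}\label{clm:weight}
For all $\mu\in P$,
\begin{enumerate}
\item two disjoint families of components, all of one color, cannot both have total weight at least $\delta$, and
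\item some component has weight greater than $2\delta$.
\end{enumerate}
\end{claim}

\begin{proof}
(i) Otherwise, Lemma \ref{lem:conc} gives $S$ and $S'$ which differ in $D\leq\sqrt{2m\ln(3r)}$ coordinates, such that $E(S)$ and $E(S')$ lie in different components of the same color. But $cD\leq \sqrt{2ck\ln(3r)}\leq k-\ell$, so by \eqref{eq:lip} these edges share at least $\ell$ vertices, a contradiction.

(ii) The components of some color have total weight at least $1/r=3\delta$. List them in any order, and let $C$ be the component at which the running total first reaches $\delta$. The components before $C$ have total weight less than $\delta$, and by (i) so do the components after $C$. Thus $w_\mu(C)>\delta$. Applying (i) again, the other components of this color have total weight less than $\delta$, so $w_\mu(C)>2\delta$.
\end{proof}

For $\mu\in P$ and a component $C$, let
\[
\rho_\mu(C)=\min\left\{1,\ \max\left\{0,\ \frac{w_\mu(C)}{\delta}-1\right\}\right\}.
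\]
By Claim \ref{clm:weight}(i), at most one component of each color has $\rho_\mu(C)>0$. For each $j\in[m]$, form a random family $\cC_j$ by including every component $C$ whose color is in $I_j$ independently with probability $\rho_\mu(C)$. With probability 1 we have $|\cC_j|\leq |I_j|\leq s$, so $U(\cC_j)$ is defined. Let $\mu_j'$ be the distribution of $U(\cC_j)$.

Each value of $\mu_j'$ is a fixed polynomial in the numbers $\rho_\mu(C)$, so $\mu\mapsto(\mu_1',\dots,\mu_m')$ is a continuous map from $P$ to $P$. By Brouwer's theorem it has a fixed point $\mu$.

By Claim \ref{clm:weight}(ii), there is a component $C$ with $w_\mu(C)>2\delta$, and so $\rho_\mu(C)=1$. Let $I_j$ contain the color of $C$. Then $C\in\cC_j$ with probability 1. Since $\mu_j=\mu_j'$, with probability 1 the set $S_j$ is not contained in any edge of $C$. But $S_j\subseteq E(S)$, so $w_\mu(C)=0$, a contradiction.
\end{proof}

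\section{Counterexamples to Conjecture \ref{con:tight}}\label{sec:lower}

In both constructions in this section, each color comes with two special vertices, and every component of that color misses one of the two. So the special vertices are not connected in that color.

\subsection{Small uniformities}

We begin with an example based on decomposing a complete graph into forests which each consist of two stars. Such decompositions were studied by Pach, Saghafian, and Schnider \cite{PSS}.

\begin{example}\label{ex:small}
For all $k\geq 6$ and $n\geq k+2$, there is a $k$-coloring of $K_n^k$ with no tightly connected color.
\end{example}

\begin{proof}
By Observation \ref{obs:blowup}, we may assume that $n=k+2$.

First let $k=6$. We decompose the graph $K_8$ into six color classes, each consisting of two vertex-disjoint stars. Split the vertex set into two halves of size four. To a half $\{a,b,c,d\}$ we assign three colors, whose stars have centers $\{a,b\}$, $\{b,c\}$, and $\{c,d\}$. These colors receive the edges $\{ad,bc\}$, $\{ba,cd\}$, and $\{ca,db\}$ respectively, where the center is written first. Now orient the edges between the halves so that every vertex has out-degree two. Any two vertices of a half can be assigned distinct colors in which they are centers. So we may color the two edges leaving each vertex with distinct colors, in such a way that the head of each edge is a center in the color of that edge. This completes the decomposition.

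Give each edge of $K_8^6$ the color of its complement. Two edges are neighbors exactly when their complements meet. So each tight component corresponds to a star, and it misses the center of that star. Hence the two centers of a color are not tightly connected in that color.

To pass from $k$ to $k+1$, add a vertex $z$. Give each edge $e\ni z$ the color of $e\setminus\{z\}$, and give all other edges a new color. The new color misses $z$. Deleting $z$ from a tight walk of an old color gives a tight walk in the old coloring, so no old color is tightly connected.
\end{proof}

\subsection{\texorpdfstring{Overlap $k-\gamma\sqrt{k}$}{Overlap near k}}

Here a random antisymmetric matrix decides which of the two special vertices is to be missed. A similar use of the Gale--Berlekamp switching game, to construct games with no approximate pure equilibrium, appears in \cite{AS}.

\begin{lemma}\label{lem:matrix}
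Let $\eta=10^{-6}$ and $\beta=8^{-1/\eta}$. For all sufficiently large $h$, there is an antisymmetric $2h\times 2h$ matrix $A$ with entries in $\{-1,0,1\}$ such that for all $x\in\{-1,1\}^{2h}$,
\begin{enumerate}
\item fewer than $2\eta h$ indices $i$ satisfy $|(Ax)_i|\leq\beta\sqrt{h}$, and
\item at least $6\eta h$ indices $i$ satisfy $x_i(Ax)_i<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be an $h\times h$ matrix of independent uniformly random signs. For fixed $y\in\{-1,1\}^h$, the coordinates of $My$ are independent copies of a sum $Z$ of $h$ random signs. The same is true of $M^{T}y$.

We have the standard bound $\mathbb{E}\,e^{Z^2/(4h)}\leq\sqrt2$, so by Markov's inequality
\[
\mathbb{P}\left(\|My\|_2^2>5h^2\right)\leq \left(\sqrt2\,e^{-5/4}\right)^h=o(2^{-h}).
\]
Let $\xi\in\{1/2,\eta\}$. By the central limit theorem, $\mathbb{P}(|Z|\leq 8^{-1/\xi}\sqrt{h})\leq 8^{-1/\xi}$ for large $h$. So the probability that at least $\xi h$ coordinates of $My$ have absolute value at most $8^{-1/\xi}\sqrt h$ is at most $2^h8^{-h}=o(2^{-h})$. By the union bound, we can fix $M$ so that none of these events occurs for any $y$, either for $M$ or for $M^T$. Let
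\[
A=\begin{pmatrix}0&M\\-M^T&0\end{pmatrix}.
\]

Let $x\in\{-1,1\}^{2h}$ and $f=Ax$. The case $\xi=\eta$ gives (i). The case $\xi=1/2$ shows that at least $h$ coordinates of $f$ have absolute value greater than $\sqrt{h}/64$, so $\|f\|_1\geq h^{3/2}/64$. Also $\|f\|_2^2\leq 10h^2$. Let $D=\{i:x_if_i<0\}$. Since $A$ is antisymmetric, we have $\sum_ix_if_i=0$, and so $\sum_{i\in D}|f_i|=\|f\|_1/2$. By the Cauchy--Schwarz inequality,
\[
|D|\geq\frac{\|f\|_1^2}{4\|f\|_2^2}\geq\frac{h}{163840}>6\eta h.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sqrt}]
Let $\eta$ and $\beta$ be as in Lemma \ref{lem:matrix} and let $\gamma=\beta/4$. Set $h=\ceiling{k/(2+2\eta)}$ and $\theta=\beta\sqrt h$, and let $A$ be the matrix given by the lemma. We use the colors in $[2h]$; note that $2h\leq(1-\gamma)k$ for large $k$. Since $n\geq 2k\geq 4h$, we can choose distinct vertices $i^+$ and $i^-$ for all $i\in[2h]$.

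For an edge $e$, define $x(e)\in\{-1,1\}^{2h}$ by setting $x_i(e)=1$ if and only if $i^+\in e$, and let $f(e)=Ax(e)$. Say that color $i$ is \emph{available} for $e$ if
\[
f_i(e)>\theta\text{ and }i^+\notin e,\qquad\text{or}\qquad f_i(e)<-\theta\text{ and }i^-\notin e.
\]

\begin{claim}
Every edge has an available color.
\end{claim}

\begin{proof}
Suppose that $e$ does not, and write $x=x(e)$ and $f=f(e)$. Let $N=\{i:|f_i|\leq\theta\}$ and $D=\{i:x_if_i<0\}$. For every $i\notin N$, the edge $e$ contains $i^+$ if $f_i>0$, and it contains $i^-$ if $f_i<0$.

Now let $i\in D\setminus N$. If $f_i>0$, then $i^+\in e$ and so $x_i=1$, contradicting $i\in D$. Thus $f_i<0$ and $x_i=1$, which means that $e$ contains both $i^-$ and $i^+$. By Lemma \ref{lem:matrix},
\[
|e|\geq (2h-|N|)+(|D|-|N|)>2h+6\eta h-4\eta h\geq k,
\]
a contradiction.
\end{proof}

Give every edge one of its available colors, and let $\ell\geq k-\gamma\sqrt k$. If $|e\cap e'|\geq\ell$, then $x(e)$ and $x(e')$ differ in at most $2\gamma\sqrt k$ coordinates. Since $h\geq k/4$, for all $i$ we have
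\[
|f_i(e)-f_i(e')|\leq 4\gamma\sqrt k=\beta\sqrt{k}\leq 2\theta.
\]
So if $e$ and $e'$ both have color $i$, then $f_i(e)$ and $f_i(e')$ have the same sign. Hence the sign of $f_i$ is constant on each $\ell$-component of color $i$. The component misses $i^+$ if this sign is positive, and it misses $i^-$ if it is negative. Thus $i^+$ and $i^-$ are not $\ell$-connected in color $i$.
\end{proof}

\section{Tight connectivity with few colors}\label{sec:few}

\subsection{Choosing a missing element}

Both parts of Theorem \ref{thm:few} rest on a rule for choosing an element outside a given set, such that a small change in the set can only lead to a few different choices. Choosing the first missing element does not work, since deleting any one of the earlier elements makes that element the new choice. Instead we use a ternary search in which, once the total is known, the decision to enter a part depends only on the other two parts. A related question, about Sperner labelings with few labels on each cell, was studied by Mirzakhani and Vondr\'ak \cite{MV}.

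\begin{lemma}\label{lem:search}
Let $|U|=3^d$. There is a function $\phi$ from the subsets of $U$ to $U$ such that for all $X\subseteq U$,
\begin{enumerate}
\item if $|X|<(3/2)^d$, then $\phi(X)\notin X$, and
\item for all $s\geq 1$, we have $|\{\phi(X'):|X\triangle X'|\leq s\}|\leq(6d+3)^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $U$ with the set of leaves of a complete ternary tree of depth $d$, and identify each node with the set of leaves below it. The children of a node $v$ are $v_1,v_2,v_3$, with indices taken modulo 3. For an integer $a\geq 0$ and $i\in\{1,2,3\}$, let $c_i(a)=\floor{(a+i-2)/3}$. Then $c_1(a)+c_2(a)+c_3(a)=a-1$ and $c_i(a)+1\geq a/3$.

Given $X$, we walk down from the root. At a node $v$, let $a=|X\cap v|$, and call $v_i$ \emph{heavy} if $|X\cap v_i|>c_i(a)$ and \emph{light} otherwise. Since the thresholds sum to $a-1$, there is at least one heavy child and at least one light child. Hence there is an index $i$ such that
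\begin{equation}\label{eq:rule}
v_{i+1}\text{ is heavy and }v_{i+2}\text{ is light}.
\end{equation}
Note that however the three children are labeled as heavy or light, at most one index satisfies \eqref{eq:rule}. We move to $v_i$, and we let $\phi(X)$ be the leaf at which the walk ends.

Since $v_{i+1}$ is heavy, we have $|X\cap v_i|\leq a-|X\cap v_{i+1}|\leq 2a/3$. So $|X\cap\{\phi(X)\}|\leq(2/3)^d|X|$, which proves (i).

For (ii), fix $X$ and suppose that $|X\triangle X'|\leq s$. For each $x\in X\triangle X'$ we make a record of
\begin{itemize}
\item a sign, which is $+1$ if $x\in X'$ and $-1$ otherwise,
\item the depth $j$ of the last node containing $x$ on the walk for $X'$, and
\item if $j<d$, the index of the child to which this walk moves from that node.
\end{itemize}
There are $2(3d+1)$ possible records, so there are at most $(6d+3)^s$ possible lists of at most $s$ records. It suffices to show that $X$ and the list determine the walk for $X'$.

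Suppose we know that the walk has reached the node $v$, of depth $j<d$. If some record has depth $j$, then it tells us the next step. Otherwise, $X$ and $X'$ agree on the two children of $v$ which are not chosen. We know $a'=|X'\cap v|$, since it is $|X\cap v|$ plus the sum of the signs in the records of depth at least $j$. Label each child $v_i$ as heavy or light by comparing $|X\cap v_i|$ with $c_i(a')$. The two children which are not chosen receive the same labels as they do in the walk for $X'$. So the chosen index satisfies \eqref{eq:rule} for this labeling, and it is the only index which does.
\end{proof}

\subsection{Spanning tight components}

We reduce the number of colors by means of a cover-free family \cite{EFF}, as in Linial's coloring algorithm \cite{Lin}.

\begin{proof}[Proof of Theorem \ref{thm:few}(ii)]
Let $d$ be the least integer with $(3/2)^d>k$. Then $d=O(\log k)$, and $3^d\leq k^3\leq n$ for large $k$. Fix a set $U$ of $3^d$ vertices and let $\phi$ be given by Lemma \ref{lem:search}. For an edge $e$, let $u(e)=\phi(e\cap U)$, so that $u(e)\notin e$. Let
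\[
L(e)=\{u(e'):|e\cap e'|\geq k-t\}\setminus\{u(e)\}.
\]
By Lemma \ref{lem:search}(ii), we have $|L(e)|\leq g:=(6d+3)^{2t}$.

Let $r$ be the least integer greater than $3(g+1)^2\ln|U|$, so $r=O(\log^{4t+1}k)$. For each $u\in U$, form a set $F_u\subseteq[r]$ by including each color independently with probability $1/(g+1)$. Given $u\in U$ and $u_1,\dots,u_g\in U\setminus\{u\}$, a fixed color lies in $F_u\setminus(F_{u_1}\cup\dots\cup F_{u_g})$ with probability at least $1/(3(g+1))$. So this set is empty with probability at most $\exp(-r/(3(g+1)))<|U|^{-(g+1)}$. By the union bound, we can fix the sets $F_u$ so that none of them is contained in the union of $g$ or fewer of the others.

Give each edge $e$ a color from $F_{u(e)}\setminus\bigcup_{u\in L(e)}F_u$. Suppose that $|e\cap e'|\geq k-t$ and $u(e)\neq u(e')$. Then the color of $e'$ lies in $F_{u(e')}$ and the color of $e$ does not. Hence $u(e)$ is constant on each monochromatic $(k-t)$-component, and the component misses this vertex.
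\end{proof}

\subsection{Tightly connected colors}

\begin{proof}[Proof of Theorem \ref{thm:few}(i)]
First suppose that $r\leq k/2$ and that no color is tightly connected. For each color, choose two vertices which are not tightly connected in that color. Some edge contains all of the chosen vertices, and it connects the pair belonging to its own color, a contradiction. So $p(k)>k/2$.

For the upper bound, fix $0<\eps<1/2$. Given an integer $b$, let $d$ be the least integer with $(3/2)^d>2b$, and set $N=3^d$ and $g=(6d+3)^4$. Since $g=O(\log^4b)$, we can fix $b$ so that $\eps(b-1)\geq 2g$. Let $w$ be the least integer with $(1-\eps)b(b-1)w\geq k$, and suppose that $k$ is large enough that $w\geq N$.

The vertices are the triples $(\alpha,\beta,j)$ with $\alpha,\beta\in[b]$, $\alpha\neq\beta$, and $j\in[w]$. The colors are the pairs $(\{\alpha,\beta\},j)$, and the special vertices of this color are $(\alpha,\beta,j)$ and $(\beta,\alpha,j)$. As $k\to\infty$, the number of colors is
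\[
\binom b2w=(1+o(1))\frac{k}{2(1-\eps)}.
\]
Since $\eps$ is arbitrary, it suffices to find a coloring in which no color tightly connects its special vertices.

For an edge $e$ and $\alpha\in[b]$, let $y_\alpha(e)$ be the number of vertices outside $e$ with first coordinate $\alpha$. By the choice of $w$, we have $\max_\alpha y_\alpha(e)\geq\eps(b-1)w\geq 2gw$. We will choose an index which nearly attains this maximum, in a stable way.

Let $\phi$ be given by Lemma \ref{lem:search} for $U=\{0,\dots,N-1\}$. Let $X(e)\subseteq U$ be the set of residues modulo $N$ of the numbers $y_\alpha(e)$ and $y_\alpha(e)+1$, for $\alpha\in[b]$. Set $\theta(e)=\phi(X(e))$. Since $|X(e)|\leq 2b$, we have $\theta(e)\notin X(e)$. Let $\alpha(e)$ be the least index $\alpha$ which maximizes
\[
\floor{\frac{y_\alpha(e)-\theta(e)}{N}}.
\]
Then $y_{\alpha(e)}(e)>2gw-N\geq gw$. Let $L(e)=\{\alpha(e'): e'\text{ is a neighbor of }e\}$.

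\begin{claim}
For every edge $e$, we have $|L(e)|\leq g$.
\end{claim}

\begin{proof}
Let $e'$ be a neighbor of $e$. At most two of the numbers $y_\alpha$ differ between $e$ and $e'$, each by 1, so $|X(e)\triangle X(e')|\leq 4$. By Lemma \ref{lem:search}(ii), there are at most $g$ possible values of $\theta'=\theta(e')$. Since $\theta'\notin X(e')$, no $y_\alpha(e')$ is congruent to $\theta'$ or $\theta'-1$ modulo $N$. Hence for all $\alpha$,
\[
\floor{\frac{y_\alpha(e')-\theta'}{N}}=\floor{\frac{y_\alpha(e)-\theta'}{N}}.
\]
So $\alpha(e')$ is determined by $e$ and $\theta'$.
\end{proof}

At most $gw$ vertices $(\alpha(e),\beta,j)$ have $\beta\in L(e)$. Since $y_{\alpha(e)}(e)>gw$, there is a vertex $(\alpha(e),\beta,j)\notin e$ with $\beta\notin L(e)$. Choose one, and give $e$ the color $(\{\alpha(e),\beta\},j)$.

If a neighbor $e'$ of $e$ receives the same color, then $\alpha(e')\in\{\alpha(e),\beta\}$. As $\beta\notin L(e)$, we have $\alpha(e')=\alpha(e)$. So $\alpha(e)$ is constant on each monochromatic tight component, and the component misses the special vertex of its color which has this first coordinate.
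\end{proof}

\section{Tight covers with many colors}\label{sec:many}

We will use the following theorem on matchings in hypergraphs. A \emph{weight function} is a nonnegative function on the edge set, extended to sets of edges by summation.

\begin{theorem}[Ehard, Glock, Joos \cite{EGJ}]\label{thm:EGJ}
Let $0<\delta<1$, let $R\geq 2$ be an integer, let $\xi=\delta/(50R^2)$, and let $\Delta$ be sufficiently large in terms of $\delta$ and $R$. Let $\cH$ be an $R$-uniform hypergraph with at most $\exp(\Delta^{\xi^2})$ edges, in which every vertex lies in at most $\Delta$ edges and every pair of vertices lies in at most $\Delta^{1-\delta}$ edges. Let $\mathcal W$ be a set of at most $\exp(\Delta^{\xi^2})$ weight functions, each satisfying $\omega(E(\cH))\geq\Delta^{1+\delta}\max_{f\in E(\cH)}\omega(f)$. Then $\cH$ has a matching $\mathcal M$ such that $\omega(\mathcal M)=(1\pm\Delta^{-\xi})\,\omega(E(\cH))/\Delta$ for all $\omega\in\mathcal W$.
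\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:many}]
We may assume that $\eps<1/2$. Fix an integer $B>k$ which is large enough that $\rho:=\prod_{j=1}^{k-1}(1-j/B)\geq 1-\eps/2$. Let $q=\ceiling{(1-\eps)r}$ and $m=Bq$. All asymptotic notation refers to $r\to\infty$ with $k$ and $B$ fixed.

Each color $i$ will come with a map $g_i:[m]\to[B]$, and we call a set \emph{$i$-rainbow} if $g_i$ is injective on it. We will color $K_m^k$ with at most $r$ colors so that the vertex set of every tight component of color $i$ is $i$-rainbow.

This is enough. Indeed, take a blow-up of this coloring on $n\geq Br\geq m$ vertices, with projection $\pi$. By Observation \ref{obs:blowup}, the image under $\pi$ of a $(1,k-1)$-component of color $i$ is $i$-rainbow, and so it has at most $B$ elements. Since $\pi$ is surjective, every cover has at least $m/B=q$ members.

We first color almost all of the edges using $r_1=\ceiling{q/\rho}$ colors. Choose $g_1,\dots,g_{r_1}$ independently and uniformly at random. A fixed $k$-set is $i$-rainbow with probability $\rho$. By the Chernoff bound and the union bound, we can fix these maps so that every fiber of every $g_i$ has size $(1+o(1))q$, and every $k$-set is $i$-rainbow for $(1+o(1))q$ values of $i$.

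Define an auxiliary hypergraph $\cH$ as follows. Its vertices are the $k$-subsets of $[m]$, together with the pairs $(i,S)$ where $i\in[r_1]$ and $S\in\binom{[m]}{k-1}$. For each $i\in[r_1]$ and each $i$-rainbow $B$-set $X$, it has an edge $f_{i,X}$. This edge consists of all $k$-subsets of $X$ and all pairs $(i,S)$ with $S\subseteq X$. Thus $\cH$ is uniform, with edges of size $\binom Bk+\binom B{k-1}$.

Every $k$-set has degree $(1+o(1))q^{B-k+1}$, and every pair $(i,S)$ has degree at most $(1+o(1))q^{B-k+1}$. Let $\Delta$ be the maximum degree. Two distinct vertices of $\cH$ which lie in $f_{i,X}$ either determine at least $k+1$ elements of $X$, or determine $i$ and at least $k$ elements of $X$. So every pair of vertices lies in $O(q^{B-k})$ edges.

For $S\in\binom{[m]}{k-1}$, let $\omega_S(f)$ be the number of $k$-sets in $f$ which contain $S$. Then $\omega_S(f)\leq B$ and $\omega_S(E(\cH))=(1+o(1))m\Delta$. Let $\delta=1/(2B)$, so that $\Delta^\delta=O(\sqrt q)$. The hypotheses of Theorem \ref{thm:EGJ} hold for large $r$, and we obtain a matching $\mathcal M$ with $\omega_S(\mathcal M)=(1+o(1))m$ for all $S$.

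For each $f_{i,X}\in\mathcal M$, give color $i$ to every $k$-subset of $X$. Since $\mathcal M$ is a matching, no $k$-set is colored twice. If two neighbors of color $i$ intersect in $S$, then they come from edges of $\mathcal M$ which contain $(i,S)$, and hence from the same edge of $\mathcal M$. So every tight component of color $i$ lies inside an $i$-rainbow set.

Every $(k-1)$-set lies in at most $\zeta m$ uncolored $k$-sets, for some $\zeta=o(1)$. Take $r_2=\ceiling{3k\zeta m+\sqrt m\,}$ new colors, with independent uniformly random maps $g_i$. Since $\rho\geq 3/4$, the Chernoff bound lets us fix these maps so that every $k$-set is $i$-rainbow for at least $r_2/2$ of the new colors $i$. Each uncolored $k$-set has at most $k\zeta m<r_2/2$ uncolored neighbors. So we can color the remaining $k$-sets greedily with the new colors, in such a way that each $k$-set of color $i$ is $i$-rainbow and no two neighbors receive the same new color. Every tight component of a new color $i$ is then a single $i$-rainbow edge.

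In total we have used $r_1+r_2=(1/\rho+o(1))q\leq r$ colors.
\end{proof}

\section{Further problems}

We have not been able to close the gap in Corollary \ref{cor:t}. The logarithm in the upper bound enters because the heaviest color may have weight as small as $1/k$.

\begin{problem}
Is $t(k)=\Theta(\sqrt k)$?
\end{problem}

Theorem \ref{thm:main} gives no information when $r$ is much larger than $e^{k/2}$. For fixed $k\geq 3$ and large $r$ and $n$, the value of $\tc_r^{1,\ell}(K_n^k)$ is $\ceiling{r/k}$ when $\ell=1$ by Theorem \ref{thm:kiraly}, and it is $(1-o(1))r$ when $\ell=k-1$ by Theorem \ref{thm:many}.

\begin{problem}
Fix $k$ and $\ell$ with $2\leq\ell\leq k-2$. Is $\max_n\tc_r^{1,\ell}(K_n^k)=(1+o(1))r/k$ as $r\to\infty$?
\end{problem}

Finally, we have no lower bound on $s(k)$ which grows with $k$, and two cases of the original conjecture remain open.

\begin{problem}~
\begin{enumerate}
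\item Does $s(k)$ tend to infinity? Is $s(k)=\Theta(\log k)$?
\item Is Conjecture \ref{con:tight} true for $k=4$ or for $k=5$?
\end{enumerate}
\end{problem}

\begin{thebibliography}{99}

\bibitem{AS} Y. Azrieli and E. Shmaya, \emph{Lipschitz games}, Math. Oper. Res. \textbf{38} (2013), 350--357.

\bibitem{DKMS} L. DeBiasio, Y. Kamel, G. McCourt, and H. Sheats, \emph{Generalizations and strengthenings of Ryser's conjecture}, Electron. J. Combin. \textbf{28} (2021), no.~4, P4.37.

\bibitem{DHLNZ} F. Di Braccio, B. Hearn, J. Lada, M. Neve, and L.-M. Zhang, \emph{Spanning tight components in 4-uniform hypergraphs}, arXiv:2602.23325 (2026).

\bibitem{EGJ} S. Ehard, S. Glock, and F. Joos, \emph{Pseudorandom hypergraph matchings}, Combin. Probab. Comput. \textbf{29} (2020), 868--885.

\bibitem{EFF} P. Erd\H{o}s, P. Frankl, and Z. F\"uredi, \emph{Families of finite sets in which no set is covered by the union of $r$ others}, Israel J. Math. \textbf{51} (1985), 79--89.

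\bibitem{Gy} A. Gy\'arf\'as, \emph{Partition covers and blocking sets in hypergraphs} (in Hungarian), MTA SZTAKI Tanulm\'anyok \textbf{71} (1977).

\bibitem{Kal} E. Kalai, \emph{Large robust games}, Econometrica \textbf{72} (2004), 1631--1665.

\bibitem{K} Z. Kir\'aly, \emph{Monochromatic components in edge-colored complete uniform hypergraphs}, European J. Combin. \textbf{35} (2014), 374--376.

\bibitem{LL} L. Lichev and S. Luo, \emph{Large monochromatic components in colorings of complete hypergraphs}, arXiv:2302.04487 (2023).

\bibitem{Lin} N. Linial, \emph{Locality in distributed graph algorithms}, SIAM J. Comput. \textbf{21} (1992), 193--201.

\bibitem{McD} C. McDiarmid, \emph{On the method of bounded differences}, Surveys in Combinatorics 1989, London Math. Soc. Lecture Note Ser. 141, 148--188.

\bibitem{MV} M. Mirzakhani and J. Vondr\'ak, \emph{Sperner's colorings, hypergraph labeling problems and fair division}, Proceedings of SODA 2015.

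\bibitem{OAI} OpenAI, \emph{A counterexample to Ryser's covering conjecture}, preprint (2026), \texttt{github.com/openai/math}.

\bibitem{PSS} J. Pach, M. Saghafian, and P. Schnider, \emph{Decomposition of geometric graphs into star-forests}, Proceedings of Graph Drawing 2023.

\end{thebibliography}

\end{document}
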